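\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Polyakov formulas in higher dimensions]{Polyakov formulas for conical singularities in higher dimensions}
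\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study heat traces and determinants on closed manifolds with a conical singularity of arbitrary angle along a submanifold of codimension two. We assume no rotational symmetry, so that branched covers along arbitrary submanifolds are included. In every dimension and to every order, we show that the singular contribution to the heat trace is a universal Laurent polynomial in the angle. This gives a variational Polyakov formula for the conformal Laplacian in all even dimensions. We compute the first two singular coefficients and obtain an explicit integrated Polyakov formula in dimension four. We then extend the extremal theorem of Branson, Chang and Yang to conical four-spheres of angle less than $2\pi$. Finally, among cyclic branched covers of the four-sphere, those branched along a round sphere are determined by their spectrum.
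\end{abstract}

\maketitle

\section{Introduction}

The conical singularities of physics mostly lie along surfaces in four-manifolds. Examples are the world sheet of a cosmic string and the horizon of a Euclidean black hole away from its Hawking temperature. A third example comes from the replica method for entanglement entropy. There one computes a determinant on the $n$-fold cover of a manifold branched along a submanifold, and continues the result in $n$. The submanifold is arbitrary, so the metric has no rotational symmetry about it.

In dimension two, the conformal variation of the determinant in the presence of cone points is given by the Polyakov formulas of Aldana, Kirsten and Rowlett \cite{AKR} and of Kalvin \cite{Kalvin}. On smooth four-manifolds it was computed by Branson and {\O}rsted \cite{BO}, and it led to the extremal theorem of \cite{BCY}. Our aim is to treat conical singularities in dimensions four and higher.

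\subsection{Geometric setting}
Fix an angle $\gamma>0$ and a dimension $d=m+2$. Let $C_\gamma$ be the flat cone with polar coordinates $r\ge0$ and $\theta\in\R/\gamma\Z$, and let $Y=C_\gamma\times\R^m$. On a narrow sector of $Y$ we have Cartesian coordinates $x=(z,y)$, where $z=re^{i\theta}$. A tensor field is \emph{smooth up to the edge} if, on every such sector, its Cartesian components are restrictions of smooth functions on $\R^d$.

\begin{defn}\label{def}
Let $M$ be a closed connected $d$-manifold, $\Sigma$ a closed submanifold of codimension two, and $g$ a smooth metric on $M\setminus\Sigma$. We say that $(M,g)$ has a \emph{conical singularity of angle $\gamma$ along $\Sigma$} if each point of $\Sigma$ has a chart onto an open subset of $Y$, smooth off $\Sigma$, in which $\Sigma=\{r=0\}$, the metric is smooth up to the edge, and $g=|dz|^2+g_\Sigma$ along $r=0$.
\end{defn}

This includes orbifolds and constant curvature cone-manifolds whose singular set is smooth of codimension two. It also includes every cyclic branched cover of a smooth Riemannian manifold, with $\gamma=2\pi n$. Throughout, functions on $M$ are real and smooth up to the edge. A conformal change by such a function preserves the definition and the angle. Taylor coefficients at the edge are invariant under rotation by $\gamma$, which is no restriction when $\gamma\in2\pi\N$.

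We write $R$ for the scalar curvature and $W$ for the Weyl tensor. The second fundamental form of $\Sigma$ is $\II(U,U')=(\nabla_UU')^\perp$, with trace $H$ and trace-free part $\II^\circ$. We let $K_\perp$ be the sectional curvature of the normal plane. We let $K_{\rm mix}$ be the sum of the $2m$ sectional curvatures of the planes spanned by one normal and one tangent vector of an orthonormal frame. Finally,
\begin{equation}\label{consts}
q=\frac{2\pi}{\gamma},\qquad c_1=\frac{q-q^{-1}}{12},\qquad c_2=\frac{q^3-q^{-1}}{720},\qquad c_3=c_2+\frac{c_1}{6}.
\end{equation}

\subsection{The determinant of the conformal Laplacian}
Our Laplacian $\Delta$ is nonnegative, and $P=\Delta+V$ always denotes the Friedrichs extension. The conformal Laplacian is $L_g=\Delta+\xi R$, where $\xi=\frac{d-2}{4(d-1)}$. Its invertibility is a conformally invariant condition. When it holds, we put
\[
\zeta_g(s)=\sum_k|\lambda_k|^{-s},\qquad \det L_g=e^{-\zeta_g'(0)},
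\]
where $\lambda_k$ are the eigenvalues. Theorem \ref{t:heat} below shows that $\zeta_g$ is regular at zero.

The existence of heat expansions on spaces with edges is known in great generality \cite{BS,MV}, but much less is known about the coefficients. Donnelly \cite{Don} computed the first ones for quotients by isometries. Fursaev \cite{Fur} and Dowker \cite{Dow} computed them for arbitrary angles when a circle action fixes $\Sigma$. These methods use an isometry which rotates the normal plane, and this forces $\II=0$. Without such a symmetry, the physics literature has results to first order in $\gamma-2\pi$ \cite{Sol,FPS}, and results on the conformally invariant terms, which we discuss in Remark \ref{r:renyi}.

\subsection{Main results}
Our first result determines how all heat coefficients depend on the angle. Let $u_j$ be the usual local heat invariants of $P$ on $M\setminus\Sigma$. We give a $k$-th derivative of $g$ or $f$ the weight $k$, and a $k$-th derivative of $V$ the weight $k+2$.

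\begin{theorem}\label{t:heat}
Let $(M,g)$ have a conical singularity of angle $\gamma$ along $\Sigma$. As $t\downarrow0$,
\begin{equation}\label{expansion}
\Tr(fe^{-tP})\sim(4\pi t)^{-d/2}\sum_{j\ge0}t^j\int_Mfu_j+(4\pi t)^{-m/2}\sum_{j\ge0}t^j\,b_j(f,P).
\end{equation}
Each singular coefficient is a finite sum
\begin{equation}\label{laurent}
b_j(f,P)=\sum_{i\ge1}\big(q^{2i-1}-q^{-1}\big)\int_\Sigma\beta_{j,i}(f,g,V).
\end{equation}
Here $\beta_{j,i}$ is an $O(2)\times O(m)$-invariant polynomial of weight $2j$ in the Taylor coefficients of $f$, $g$ and $V$ in Fermi coordinates. It depends only on $d$, $j$ and $i$.
\end{theorem}

Thus each coefficient is determined for all angles by its values at finitely many of the angles $2\pi n$. For an $n$-fold branched cover, every heat coefficient is a Laurent polynomial in $n$, whatever the branch locus. This supplies the continuation in $n$ that the replica method requires for the ultraviolet divergent terms.

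Next we give the first two coefficients in all dimensions.

\begin{theorem}\label{t:b1}
We have $b_0(f,P)=c_1\int_\Sigma f$ and
\[
b_1(f,P)=\int_\Sigma\Big\{c_1\Big(\frac R6-V\Big)f+c_2\Big(2K_\perp-K_{\rm mix}-2|\II|^2+\frac12|H|^2\Big)f-c_3\,\Delta f\Big\},
\]
where $\Delta$ is the Laplacian of $M$.
\end{theorem}

For $d=2$, the coefficient $b_0$ is the cone point term of \cite{AKR}. For $d=4$, let $\cP$ be the Paneitz operator, let $K_\Sigma$ be the Gauss curvature of $\Sigma$, and put
\[
Q=\tfrac16\big(\Delta R+R^2-3|\Ric|^2\big),\qquad I=|\II^\circ|^2-2W_\perp ,
\]
where $W_\perp$ is the Weyl part of $K_\perp$. The measure $I\,dA$ is conformally invariant.

\begin{theorem}\label{t:polyakov}
Let $d$ be even, let $L_g$ be invertible, and let $h_u=e^{2u\varphi}g$. The variational Polyakov formula is
\begin{equation}\label{var}
\frac{d}{du}\Big|_{u=0}\big(-\log\det L_{h_u}\big)=\frac{2}{(4\pi)^{d/2}}\int_M\varphi\,u_{d/2}+\frac{2}{(4\pi)^{m/2}}\,b_{m/2}(\varphi,L_g).
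\end{equation}
For $d=4$ the right side equals
\begin{equation}\label{var4}
\frac1{1440\pi^2}\int_M\varphi\Big(|W|^2-2Q-\frac23\Delta R\Big)-\frac1{2\pi}\int_\Sigma\big\{c_2(2K_\Sigma+3I)\varphi+c_3\Delta\varphi\big\},
\end{equation}
and for $h=e^{2\varphi}g$ the integrated Polyakov formula is
\begin{equation}\label{int4}
\begin{split}
\log\frac{\det L_h}{\det L_g}={}&\frac1{1440\pi^2}\int_M\big\{\varphi\,\cP\varphi+(2Q-|W|^2)\varphi\big\}dV_g\\
&+\frac1{25920\pi^2}\Big(\int_MR_h^2\,dV_h-\int_MR_g^2\,dV_g\Big)\\
&+\frac{c_2}{2\pi}\int_\Sigma\big\{|\nabla_\Sigma\varphi|^2+(2K_\Sigma+3I)\varphi\big\}dA_g\\
&+\frac{c_3}{12\pi}\Big(\int_\Sigma R_h\,dA_h-\int_\Sigma R_g\,dA_g\Big).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\label{r:renyi}
The first two lines of \eqref{int4} are the formula of \cite{BO}. Let $M_n$ be an $n$-fold cyclic cover of a smooth four-manifold $M_1$, branched along $\Sigma$. Let $a(M_n)$ be the constant term in the heat trace of its conformal Laplacian. Then \eqref{var4} gives
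\[
\frac{a(M_n)-n\,a(M_1)}{1-n}=-\frac{(n+1)(n^2+1)}{2880\pi n^3}\int_\Sigma\big(2K_\Sigma+3|\II^\circ|^2-6W_\perp\big).
\]
This is the logarithmic coefficient of the R\'enyi entropy, and its value was predicted by physicists. At $n=1$ the right side is Solodukhin's formula \cite{Sol}. The ratio of the last two terms was conjectured for all $n$ in \cite{LMS}, and arguments from conformal field theory give it for free fields \cite{BMMS,BCPRS}. Theorem \ref{t:polyakov} provides a proof. It also gives the term with $c_3$, which that prediction does not see and which is needed for the determinant.
\end{remark}

We now specialize to the conical sphere $S^4_\gamma$, with the metric
\[
g=dr^2+\sin^2r\,d\theta^2+\cos^2r\,g_{S^2},\qquad 0\le r\le\pi/2,\quad\theta\in\R/\gamma\Z .
\]
Its edge is a unit two-sphere. Let $X=\cos r\cdot\omega\in\R^3$, where $\omega\in S^2$.

\begin{theorem}\label{t:sphere}
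Let $0<\gamma<2\pi$ and $h=e^{2\varphi}g$ on $S^4_\gamma$. Then
\begin{equation}\label{sharp}
\log\frac{\det L_h}{\det L_g}\ge\frac1{180q}\log\frac{\Vol(h)}{\Vol(g)}+2c_2\log\frac{|\Sigma|_h}{4\pi}+\frac{c_3}{12\pi}\Big(\int_\Sigma R_h\,dA_h-48\pi\Big).
\end{equation}
Equality holds exactly when $e^{-\varphi}=a_0+a\cdot X$ with $a_0>|a|$, and then $h$ is isometric to a multiple of $g$. In particular, up to isometry, $g$ is the unique minimizer of the determinant among conformal metrics with the same values of $\Vol$, $|\Sigma|$ and $\int_\Sigma R$. For all sufficiently large $\gamma$, it is not a minimizer.
\end{theorem}

The constraint on $\int_\Sigma R$ plays the role of the constraint on total geodesic curvature in \cite{OPS}. It cannot be dropped; see Remark \ref{r:constraint}.

\begin{cor}\label{c:hear}
Let $M_n$, $n\ge2$, be an $n$-fold cyclic cover of the unit sphere $S^4$, branched along a closed embedded surface $\Sigma$. Then
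\[
\zeta_g(0)=-\frac n{90}+\frac{n^4-1}{1440\pi n^3}\int_\Sigma\Big(1+\frac14|H|^2+|\II^\circ|^2\Big).
\]
A cover branched along a round two-sphere is determined up to isometry, among all such covers, by its Laplace spectrum.
\end{cor}

We do not treat boundaries or corners. Also, Definition \ref{def} implies that the curvature is bounded, so for $d=2$ it is more restrictive than the definition in \cite{AKR}.

\subsection{Organization}
In \S\ref{s:heat} we prove the expansion \eqref{expansion} and the variational formula \eqref{var}. In \S\ref{s:angle} we prove \eqref{laurent}. Theorem \ref{t:b1} and the four-dimensional formulas are proved in \S\ref{s:four}, and the applications in \S\ref{s:sphere}. Appendix \ref{s:app} contains the calculation on the flat cone.

\section{The variational Polyakov formula}\label{s:heat}

\subsection{Heat kernel estimates}
Let $c=(A,v)$ consist of a symmetric two-tensor and a function on $Y$, both possibly complex. Put
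\[
P_c=-\operatorname{div}(1+A)\nabla+v,\qquad\|c\|=\sup\big(|A|+|\nabla A|+|v|\big).
\]
For small $\|c\|$, this operator is defined by a sectorial form on $H^1(Y)$. Let $k(c;x)$ be the kernel of $e^{-P_c}$ at $(x,x)$, and put $\delta=\min(r,1)$. We use the same notation on $\R^d$.

\begin{prop}\label{p:est}
For $r>0$ and small $\|c\|$ we have $k(c;x)=\sum_{l\ge0}k_l(c,\dots,c;x)$, with $k_l$ symmetric and $l$-linear. If all $\|c_i\|\le1$, then
\begin{equation}\label{E1}
|k_l(c_1,\dots,c_l;x)|\le C^{l+1}\delta^{-1}.
\end{equation}
Let $c_i'$ be further coefficients of norm at most one, on $Y$ or on $\R^d$. Suppose that an isometry of balls $B(x,\rho)\to B(x',\rho)$, with $\rho\ge1$, carries $x$ to $x'$ and each $c_i$ to $c_i'$. Then
\begin{equation}\label{E2}
|k_l(c_1,\dots,c_l;x)-k_l(c'_1,\dots,c'_l;x')|\le C^{l+1}\delta^{-1}e^{-\rho^2/C}.
\end{equation}
\end{prop}

\begin{proof}
On a small ball of coefficients, $e^{-tP_c}$ is holomorphic in $c$ and uniformly bounded on $L^2$ for $t\le1$. We apply interior parabolic estimates, on a Euclidean ball of radius comparable to $\delta$, to $e^{-P_c/2}$ and to its transpose. They show that $k(c;x)$ is holomorphic in $c$ and bounded by $C\delta^{-d}$.

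For real $c$ there are better bounds. The map $\theta\mapsto q\theta$ is a bi-Lipschitz map from $Y$ to $\R^d$ with constant Jacobian. Aronson's theorem \cite{Ar} therefore bounds the heat kernel by $Ct^{-d/2}e^{-\operatorname{dist}^2/Ct}$ for $t\le1$. Thus $|k(c;x)|\le C$. The maximum principle on the ball then gives
\begin{equation}\label{local}
|k(c;x)-k(c';x')|\le Ce^{-\rho^2/C}.
\end{equation}

Suppose that a holomorphic function on the unit disk is bounded by $B$, and by $b\le B$ on the real diameter. By the two-constants theorem, it is bounded by $b^{1-1/d}B^{1/d}$ on a smaller disk which depends only on $d$. We apply this, for real $c$ and $c'$, to $\lambda\mapsto k(\lambda c;x)$ and to $\lambda\mapsto k(\lambda c;x)-k(\lambda c';x')$. Cauchy's estimates and polarization give \eqref{E1} and \eqref{E2}.
\end{proof}

Since $M$ is bi-Lipschitz to a smooth closed manifold, its heat kernel also has a Gaussian upper bound \cite{SC}. Hence \eqref{local} applies to rescalings of $M$ as well.

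By \eqref{E2} and a dyadic partition of unity, $k_l$ extends to polynomial coefficients $c_i$, as a limit over cutoffs. Let $k_l^0$ be the same expression on $\R^d$. Every point of $Y$ is the center of a Euclidean ball of radius comparable to $r$. So, for polynomial coefficients,
\begin{equation}\label{decay}
(k_l-k_l^0)\big(c_1,\dots,c_l;(z,0)\big)=O\big(\delta^{-1}e^{-r^2/C}\big).
\end{equation}

\subsection{The short time expansion}
Fix $p\in\Sigma$. We use Fermi coordinates centered at $p$: normal coordinates $y$ on $\Sigma$, a normal frame parallel along the rays from $p$, and the normal exponential map. They are constructed on each sector from a smooth extension of $g$. Near the edge they do not depend on the extension, because a normal geodesic which starts into the interior of a sector stays there for a short time.

Conjugation by $(\det g)^{1/4}$ turns $P$ into an operator $P_{(A,v)}$ with $A=g^{-1}-1$, so that $A(0)=0$. It multiplies the diagonal of the heat kernel by $\sqrt{\det g}$. The trace near $\Sigma$ is therefore found by integrating the new diagonal over $\{y=0\}$ with the flat measure, and then integrating over $p$.

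Let $t=\eps^2$. Let $\chi$ be a radial cutoff equal to one for $|x|\le2$, and put
\[
c_\eps(x)=\chi(\eps^{1/2}x)\,\big(A(\eps x),\eps^2v(\eps x)\big).
\]
Consider first $x=(z,0)$ with $r\le\eps^{-1/2}$. By \eqref{local}, the new diagonal at $\eps x$ is $\eps^{-d}k(c_\eps;x)+O(\eps^\infty)$. A Taylor term or remainder of weight $j$ in $c_\eps$ has norm $O(\eps^{j/2})$. Proposition \ref{p:est} gives, for every $J$,
\begin{equation}\label{inner}
f(\eps x)\,k(c_\eps;x)=\sum_{j<J}\eps^js_j(z)+O\big(\delta^{-1}\eps^{J/2}\big).
\end{equation}
Here $s_j$ collects the terms of weight $j$ obtained by inserting the Taylor series of $f$, $A$ and $v$ in $f\sum k_l$. The cutoff has been removed by \eqref{E2}.

Apply the same argument to a smooth extension from a sector to $\R^d$. It shows that $\eps^df\sqrt{\det g}\,(4\pi t)^{-d/2}\sum t^ju_j$ has the expansion \eqref{inner}, with $s_j$ replaced by the corresponding expression $s_j^0$ in the $k_l^0$. At distance at least $\eps^{1/2}$ from $\Sigma$, the usual expansion of the diagonal holds uniformly, by \eqref{local} and comparison with finitely many smooth extensions. Using \eqref{decay}, we conclude that
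\begin{equation}\label{edge}
\Tr(fe^{-tP})-(4\pi t)^{-d/2}\sum_jt^j\int_Mfu_j\sim\eps^{-m}\sum_j\eps^j\int_\Sigma B_j,
\end{equation}
where
\[
B_j=\int_{C_\gamma}(s_j-s_j^0).
\]

The quantity $B_j$ is a polynomial of weight $j$ in the Taylor coefficients at $p$. The isometries of $Y$ which fix the origin act on these coefficients through $O(2)\times O(m)$, and they preserve $B_j$. The isometry $(\theta,y)\mapsto(\theta+\pi,-y)$ multiplies terms of weight $j$ by $(-1)^j$. Hence $B_j=0$ for odd $j$, and \eqref{expansion} follows. The remainders are uniform in smooth compact families of data.

\subsection{Conformal variation of the zeta function}
For $P=\Delta+V$ and $h_u=e^{2u\varphi}g$, define $P_u=\Delta_{h_u}+V_u$ by
\[
V_u-\xi R_{h_u}=e^{-2u\varphi}(V-\xi R_g).
\]
By conformal covariance, $P_u$ is unitarily equivalent to the eigenvalue problem $P\phi=\lambda e^{2u\varphi}\phi$ on the fixed form domain $H^1(M)$. This is an analytic family. Its eigenvalues and normalized eigenfunctions satisfy
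\begin{equation}\label{dot}
\dot\lambda_k=-2\lambda_k\langle\varphi\phi_k,\phi_k\rangle .
\end{equation}
Take $P=L_g$, so that $P_u=L_{h_u}$. For large $\Rea s$ we get
\[
\zeta_{h_{u_1}}(s)-\zeta_g(s)=2s\int_0^{u_1}\sum_k|\lambda_k|^{-s}\langle\varphi\phi_k,\phi_k\rangle\,du .
\]
The eigenvalues stay away from zero, and a fixed finite number of them are negative. We separate those and take the Mellin transform of \eqref{expansion}. The sum then continues holomorphically to $s=0$, uniformly in $u$. Its value there is the constant term of $\Tr(\varphi e^{-tP_u})$. Differentiating at $s=0$ proves \eqref{var}.

We will also need the following identities. For manifolds with boundary they are due to Branson and Gilkey \cite{BG}.

\begin{lemma}\label{l:func}
We have
\begin{equation}\label{F1}
\frac d{du}b_j(1,P_u)=(m-2j)\,b_j(\varphi,P_u).
\end{equation}
If $m=4$, then $b_1(e^{-2u\varphi}f,P_u)$ is independent of $u$.
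\end{lemma}

\begin{proof}
By \eqref{dot}, $\pa_u\Tr e^{-tP_u}=-2t\,\pa_t\Tr(\varphi e^{-tP_u})$. We integrate in $u$, integrate against $dt/t$ over $[t,2t]$, and compare expansions. This gives \eqref{F1} for the sum of the interior and singular coefficients.

The interior terms in this identity combine to $\int_M\mathcal A\varphi$, where $\mathcal A$ is a linear differential operator which is smooth up to the edge. The singular terms are absent when $\varphi$ vanishes near $\Sigma$, so $\mathcal A^*1=0$. Integration by parts over $\{r>\eps\}$ leaves a boundary term $O(\eps)$. Hence $\int_M\mathcal A\varphi=0$ for every $\varphi$, which proves \eqref{F1}.

In the same way, $\pa_\tau\Tr e^{-t(P-\tau f)}=t\Tr(fe^{-t(P-\tau f)})$ gives
\[
\pa_\tau|_{\tau=0}\,b_2(1,P-\tau f)=b_1(f,P).
\]
Now $(P-\tau f)_u=P_u-\tau e^{-2u\varphi}f$. For $m=4$, the coefficient $b_2(1,\cdot)$ of this operator is independent of $u$, by \eqref{F1}. Differentiating in $\tau$ gives the last assertion.
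\end{proof}

\section{The dependence on the cone angle}\label{s:angle}

On the plane, one evaluates terms such as $s_j$ by commuting all differential operators past the resolvent. On the cone this fails, because differentiation does not preserve the Friedrichs boundary condition. We show that the error has finite rank, and that its trace is piecewise polynomial in the angular momentum.

\subsection{Reduction to the two-dimensional cone}
Write $\pa=\pa_z$ and $\Delta_C=-4\pa\bar\pa$. For any real $\nu$, we say that $u(r)e^{i\nu\theta}$ has \emph{mode} $\nu$. The modes of $C_\gamma$ are $q\Z$. On mode $\nu$, the Friedrichs resolvent $G=(\Delta_C+1)^{-1}$ has kernel $I_{|\nu|}(r_<)K_\nu(r_>)$ with respect to $r\,dr$. The operators $z$ and $\bar\pa$ raise the mode by one, while $\bar z$ and $\pa$ lower it. The amount by which an operator shifts the mode is its \emph{charge}.

A \emph{word} is a product of total charge zero of the form
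\[
\cW=A_0GA_1G\cdots A_kG .
\]
Here $A_0$ is a monomial $z^a\bar z^b$, and each other $A_i$ has the form $Dz^a\bar z^bD'$ with $D,D'\in\{1,\pa,\bar\pa\}$. These factors map the form domain to its dual, and $G$ maps back. Polynomial growth is harmless, since $G$ is also bounded with small exponential weights. A word thus acts on test functions of every real mode.

We call $\cW$ \emph{admissible} for $\gamma$ if every $A_i$ has charge in $q\Z$. It then acts on $C_\gamma$ as well as on the plane. The difference of the two kernels is smooth near the diagonal away from the vertex. We denote its integral over the diagonal of $C_\gamma$ by $\Tr_\gamma\cW$. The proof of Proposition \ref{p:word} shows that this integral converges absolutely.

\begin{lemma}\label{l:reduce}
Each coefficient of the polynomial $B_j$ is a linear combination of numbers $\Tr_\gamma\cW$ with $\cW$ admissible. The words and the constants in this combination do not depend on $\gamma$.
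\end{lemma}

\begin{proof}
Write the Taylor series in the variables $z,\bar z,y$ and the frame $\pa,\bar\pa,\pa_y$. Invariance under rotation by $\gamma$ means that only terms with charge in $q\Z$ occur. We must consider
\[
\int_{C_\gamma}z^a\bar z^b\,(k_l-k_l^0)\big(c_1,\dots,c_l;(z,0)\big)
\]
for monomials $c_i$. It vanishes by rotation unless the total charge is zero.

By dilation, replacing $e^{-P_c}$ with $e^{-tP_c}$ multiplies this integral by a power of $t$ which does not depend on $\gamma$. We integrate against $t^{N-1}e^{-t}\,dt$ with $N$ large. Up to a nonzero constant, this replaces $e^{-P_c}$ by $(P_c+1)^{-N}$. The limit over cutoffs commutes with the integration, by the dilated forms of \eqref{E1} and \eqref{E2}.

The Taylor coefficients of $(P_c+1)^{-N}$ are sums of products of $(P_0+1)^{-1}$ and the operators defined by the $c_i$. Under the Fourier transform in $y$, the resolvent becomes $(\Delta_C+1+|\eta|^2)^{-1}$, and $y$ becomes $i\pa_\eta$. We commute the factors $y$ to the left, where they vanish at $y=0$. What remains is a sum of integrals over $\eta$ of monomials times words, with this resolvent in place of $G$. A second dilation shows that each such word contributes a power of $1+|\eta|^2$ times $\Tr_\gamma\cW$. The integrals in $\eta$ converge for large $N$ and do not involve $\gamma$.
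\end{proof}

\subsection{Commuting past the resolvent}
Let $\cD$ be the algebra of differential operators in $z,\bar z$ with polynomial coefficients.

\begin{lemma}\label{l:normal}
For every word $\cW$ there are finitely many $E_j\in\cD$ of charge zero with the following property. For $l\in\Z$ and $l\le\nu\le l+1$, on test functions of mode $\nu$ and for $r>0$,
\begin{equation}\label{normal}
\cW=\sum_jE_jG^j+\sin(\pi\nu)\,S_{l,\nu},
\end{equation}
where $S_{l,\nu}$ has a kernel given by a finite sum
\begin{equation}\label{S}
S_{l,\nu}(r,r')=\sum_{a,b\ge0}p_{l,a,b}(\nu)\;r^aK_{\nu-a}(r)\;r'^{\,b}K_{\nu+b}(r').
\end{equation}
The $p_{l,a,b}$ are polynomials, and they vanish for large $|l|$.
\end{lemma}

\begin{proof}
Fix $l$, and first let $l<\nu<l+1$. Put $\psi_\mu=K_\mu(r)e^{i\mu\theta}$. Let $\cN_\pm$ be the space of finite sums of terms $p(\nu)z^a\psi_{\pm\nu+k}$, with $p$ a polynomial, $a\ge0$ and $k\in\Z$. The Bessel recurrences are
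\[
2\pa\psi_\mu=-\psi_{\mu-1},\qquad2\bar\pa\psi_\mu=-\psi_{\mu+1},\qquad\bar z\psi_{\mu+1}=z\psi_{\mu-1}+2\mu\psi_\mu .
\]
They show that $\cD$ preserves $\cN_\pm$, and that
\begin{equation}\label{inv1}
(\Delta_C+1)\big(z^{a+1}\psi_{\mu-1}\big)=2(a+1)\,z^a\psi_\mu .
\end{equation}
Moreover, $\operatorname{ad}\Delta_C$ is locally nilpotent on $\cD$. So for $E\in\cD$ the following sum is finite, and it telescopes:
\begin{equation}\label{inv2}
(\Delta_C+1)\sum_{i\ge0}(-\operatorname{ad}\Delta_C)^i(E)\,G^{j+i+1}=EG^j\qquad(r>0).
\end{equation}

To describe behavior at the vertex, let $\cM$ be the space of series in the monomials
\begin{equation}\label{monomials}
\frac{(z/2)^{\nu+k}\,\bar z^b}{\Gamma(\nu+k+1)},\qquad\frac{(\bar z/2)^{-\nu+k}\,z^b}{\Gamma(-\nu+k+1)},
\end{equation}
with $b\ge0$, with $k\in\Z$ bounded below, and with coefficients polynomial in $\nu$. These monomials are linearly independent, and $\cD$ preserves $\cM$. For $\mu\in\nu+\Z$, the power series of $I_{\pm\mu}(r)e^{i\mu\theta}$ belong to $\cM$. Hence so does
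\begin{equation}\label{KI}
\sin(\pi\nu)\,\psi_\mu=\pm\tfrac\pi2\big(I_{-\mu}(r)-I_\mu(r)\big)e^{i\mu\theta}.
\end{equation}
Let $e_\mu$ be the monomial in \eqref{monomials} which is proportional to $r^{-|\mu|}e^{i\mu\theta}$. Its coefficient in \eqref{KI} is $\pm\pi/2$.

Let $\chi$ be a test function of mode $\nu$. We prove by induction, starting from the right, that each partial product $GA_iG\cdots A_kG\chi$ has the form
\begin{equation}\label{form}
\sum_jE_jG^j\chi+\sin(\pi\nu)\sum_\iota\phi_\iota\int_0^\infty\phi'_\iota\,\chi\,r\,dr .
\end{equation}
Here the sums are finite, and $E_j\in\cD$, $\phi_\iota\in\cN_+$ and $\phi'_\iota\in\cN_-$ do not depend on $\chi$. This is clear for $G\chi$.

Suppose that $w$ has this form, and let $u=GA_iw$, of mode $\mu$. By \eqref{inv1} and \eqref{inv2}, there is a function $\tilde u$ of mode $\mu$ and of the form \eqref{form} with $(\Delta_C+1)\tilde u=A_iw$ for $r>0$. Both functions are square integrable at infinity. Therefore $u=\tilde u-\tau\sin(\pi\nu)\psi_\mu$ for some number $\tau$. Since $u$ is in the form domain, its series at the vertex has no negative powers of $r$. So $\tau$ is $\pm2/\pi$ times the coefficient of $e_\mu$ in $\tilde u$.

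For $r<r'$, the kernel of $G^j$ is obtained by applying a polynomial in $r\pa_r+r'\pa_{r'}$ to $I_{|\nu|}(r)K_\nu(r')$. Together with \eqref{KI}, this shows that near the vertex $\tilde u$ is a finite sum of elements of $\cM$ times integrals $\int\phi'\chi\,r\,dr$ with $\phi'\in\cN_-$. Thus $\tau$ is itself such an integral, and $u$ has the form \eqref{form}. This completes the induction. Multiplication by $A_0$ gives \eqref{normal} and \eqref{S}.

The operators $E_j$ come from \eqref{inv2} alone, so they do not depend on $\nu$ or $l$. If $|l|$ is large, no negative power of $r$ appears, and $\tau=0$ at every step. Finally, integer modes are modes of the plane. There $\tilde u$ is smooth across the origin, so $u=\tilde u$ at every step. Hence \eqref{normal} holds for integer $\nu$ as well.
\end{proof}

\begin{lemma}\label{l:spline}
Let $\Lambda\subset\Z$ be the finite set of modes $\nu$ for which some factor $G$ of $\cW$ acts on mode zero. The function
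\[
s(\nu)=\sin(\pi\nu)\int_0^\infty S_{l,\nu}(r,r)\,r\,dr,\qquad l\le\nu\le l+1,
\]
is continuous, has compact support, and vanishes on $\Z$. It is a polynomial on each component of $\R\setminus\Lambda$.
\end{lemma}

\begin{proof}
We first show that the integral converges on the closed interval. Let $l<\nu<l+1$. Operators of charge zero in $\cD$ are generated by $z\pa$, $\bar z\bar\pa$, $z\bar z$ and $\pa\bar\pa$. They therefore preserve series of the form $r^{|\nu|}e^{i\nu\theta}\sum_{i\ge0}a_ir^{2i}$. It follows that neither $\cW$ nor $E_jG^j$ produces negative powers of $r$ from a test function. The same is true of their transposes, which begin with a factor $G$. Hence the series of $S_{l,\nu}(r,r')$ has no negative powers of $r$ or $r'$.

The exponents in this series lie in $\pm\nu+\Z$, and the coefficients are meromorphic in $\nu$. The coefficients which vanish on $(l,l+1)$ vanish identically. Thus $S_{l,\nu}(r,r)=O(r^{-1/2})$ as $r\to0$, uniformly for complex $\nu$ at distance $1/4$ from $[l,l+1]$. By \eqref{S} this function is entire in $\nu$, so the bound also holds inside that curve. The integral is therefore holomorphic near $[l,l+1]$. So $s$ is continuous and vanishes on $\Z$. Its support is compact by Lemma \ref{l:normal}.

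Next we use the formula \cite[6.576.4]{GR}
\[
\int_0^\infty r^{\sigma-1}K_\mu K_{\mu'}\,dr=\frac{2^{\sigma-3}}{\Gamma(\sigma)}\prod_{\pm,\pm}\Gamma\Big(\frac{\sigma\pm\mu\pm\mu'}2\Big).
\]
We insert a large power of $r$ in the definition of $s$, integrate term by term, and continue back to the power zero. For $l<\nu<l+1$ this gives
\[
s(\nu)=\sin(\pi\nu)\sum_{a,b}p_{l,a,b}(\nu)\,\frac{2^{a+b-1}}{a+b+1}\,\Gamma(1+b+\nu)\,\Gamma(1+a-\nu).
\]
By the reflection formula, this is a polynomial.

Finally, let $l\notin\Lambda$. Note that $l\ne0$. For $\nu$ near $l$, every factor $G$ acts on a nonzero mode. The form domains of nonzero modes all coincide, and the forms depend analytically on the mode. Hence the matrix elements of $\cW$ and $E_jG^j$ between test functions are analytic in $\nu$ near $l$. By \eqref{normal}, the entire functions $S_{l-1,\nu}$ and $S_{l,\nu}$ coincide. The preceding calculation then gives the same polynomial on both sides of $l$.
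\end{proof}

\begin{prop}\label{p:word}
For every word $\cW$ there are finitely many constants $\kappa_i$ such that $\Tr_\gamma\cW=\sum_{i\ge1}\kappa_i(q^{2i-1}-q^{-1})$ whenever $\cW$ is admissible for $\gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{l:normal},
\[
\Tr_\gamma\cW=\sum_j\Tr_\gamma(E_jG^j)+\sum_{\nu\in q\Z}s(\nu).
\]
Each $E_j$ is a combination of the operators $z^a\bar z^b\pa^{a-b}\Delta_C^k$ with $a\ge b$, and of their conjugates. We have $\Delta_CG=1-G$, and differential operators do not contribute to $\Tr_\gamma$. So the first sum has the required form by Lemma \ref{l:cone}.

Admissibility implies $\Lambda\subset q\Z$. By Lemma \ref{l:spline}, the Euler--Maclaurin formula is exact between consecutive points of $\Lambda$. It gives
\[
\sum_{\nu\in q\Z}s(\nu)=\frac1q\int_\R s-\sum_{i\ge1}\frac{\mathrm B_{2i}}{(2i)!}\,q^{2i-1}\sum_{l\in\Lambda}\big(s^{(2i-1)}(l+)-s^{(2i-1)}(l-)\big),
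\]
where $\mathrm B_{2i}$ are the Bernoulli numbers. This also holds for $q=1$, where the left side is zero. Hence the second sum has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heat}]
By Lemma \ref{l:reduce} and Proposition \ref{p:word},
\[
(4\pi)^{m/2}B_{2j}=\sum_i(q^{2i-1}-q^{-1})\beta_{j,i},
\]
with polynomials $\beta_{j,i}$ independent of $\gamma$. For every $q=1/n$, the left side is defined on all Taylor coefficients and is invariant under $O(2)\times O(m)$. Therefore each $\beta_{j,i}$ is invariant. The theorem follows from \eqref{edge}.
\end{proof}

\section{The Polyakov formula in dimension four}\label{s:four}

We follow the functorial method of \cite{BG}. Conformal covariance in dimension four alone cannot determine the coefficient of $|\II^\circ|^2$. Covariance in all dimensions at once does determine it.

\begin{proof}[Proof of Theorem \ref{t:b1}]
The Taylor coefficients of $g$ of weight at most two are polynomials in $\II$, $\nabla\II$ and the curvature tensor. By Weyl's theorem on orthogonal invariants, and after an integration by parts on $\Sigma$,
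\begin{multline}\label{ansatz}
b_1=\int_\Sigma\Big\{f\big(\alpha_0V+\alpha_1R+\alpha_2K_\perp+\alpha_3K_{\rm mix}+\alpha_4|\II|^2+\alpha_5|H|^2\big)\\
+\alpha_6\langle H,\nabla f\rangle+\alpha_7\tr_\perp\nabla^2f\Big\}.
\end{multline}
We choose the constants $\alpha_i$ in one large dimension. Taking products with circles shows that they are valid in all lower dimensions. They are Laurent polynomials in $q$, so we may assume $\gamma\in2\pi\N$.

Let $S$ be a closed surface which is flat near its only cone point. By \eqref{moments}, the product $S\times T^m$ gives the formula for $b_0$ and the value $\alpha_7=c_3$. A constant potential gives $\alpha_0=-c_1$. The product $S\times S^2$ gives $\alpha_1=c_1/6$.

If $\varphi$ vanishes on $\Sigma$, the second fundamental form of $h_u$ is $\II-u\,g_\Sigma\otimes\nabla\varphi$. On $S\times T^4$, take $f=\varphi=\Rea z$ near the edge. Along $\Sigma$, and with respect to $h_u$, both $\langle H,\nabla(e^{-2u\varphi}f)\rangle$ and $\tr_\perp\nabla^2(e^{-2u\varphi}f)$ equal $-4u$. The last assertion of Lemma \ref{l:func} gives $\alpha_6=-c_3$.

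Now let $m\ge1$, and let $\varphi$ be any function vanishing on $\Sigma$. Put $N=\tr_\perp\nabla^2\varphi$ and $T=\langle H,\nabla\varphi\rangle$. The tangential trace of $\nabla^2\varphi$ is $-T$. The derivatives at $u=0$ along $\Sigma$ are
\begin{gather*}
\dot R=-2(m+1)(N-T),\qquad\dot V=-\tfrac m2(N-T),\qquad\dot K_\perp=-N,\\
\dot K_{\rm mix}=2T-mN,\qquad(|\II|^2)^{\cdot}=-2T,\qquad(|H|^2)^{\cdot}=-2mT .
\end{gather*}
We insert these in \eqref{F1} with $j=1$, and use $c_3-c_1/6=c_2$. The result is
\[
\int_\Sigma\big\{-(\alpha_2+m\alpha_3)N+2(\alpha_3-\alpha_4-m\alpha_5)T\big\}=(m-2)\,c_2\int_\Sigma(N-T).
\]
If $H\not\equiv0$, as for a conformal change of $S\times T^m$, the integrals of $N$ and $T$ can be prescribed independently. Comparing coefficients for two values of $m$ gives
\[
\alpha_2=2c_2,\qquad\alpha_3=-c_2,\qquad\alpha_4=-2c_2,\qquad\alpha_5=c_2/2 .
\]
Finally, $\tr_\perp\nabla^2f-\langle H,\nabla f\rangle=-\Delta f+\Delta_\Sigma f$, and the last term integrates to zero.
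\end{proof}

\begin{proof}[Proof of Theorem \ref{t:polyakov}]
We proved \eqref{var} in \S\ref{s:heat}. Let $d=4$ and $V=R/6$. The interior invariant is \cite{BO}
\[
u_2=\tfrac1{180}\big(|\mathrm{Rm}|^2-|\Ric|^2-\Delta R\big)=\tfrac1{180}\big(|W|^2-2Q-\tfrac23\Delta R\big).
\]
Let $K_\top$ be the sectional curvature of the tangent plane of $\Sigma$. The definition of the Weyl tensor and the Gauss equation give
\[
6W_\perp=2K_\perp+2K_\top-K_{\rm mix},\qquad2K_\Sigma=2K_\top+|H|^2-|\II|^2 .
\]
Since $|\II^\circ|^2=|\II|^2-\frac12|H|^2$, it follows that
\[
2K_\perp-K_{\rm mix}-2|\II|^2+\tfrac12|H|^2=-(2K_\Sigma+3I).
\]
With Theorem \ref{t:b1}, this proves \eqref{var4}.

Along the family $h_u$, the measures $|W|^2dV$ and $I\,dA$ are constant. Moreover,
\[
Q_u\,dV_u=(Q+u\cP\varphi)\,dV,\qquad K_{\Sigma,u}\,dA_u=(K_\Sigma+u\Delta_\Sigma\varphi)\,dA .
\]
From $\dot R_u=-2\varphi R_u+6\Delta_u\varphi$ we obtain
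\[
\frac d{du}\int_MR_u^2\,dV_u=12\int_M\varphi\,\Delta_uR_u\,dV_u,\qquad\frac d{du}\int_\Sigma R_u\,dA_u=6\int_\Sigma\Delta_u\varphi\,dA_u .
\]
Integration by parts on $M$ produces no edge term, because all derivatives are bounded. Integrating \eqref{var4} for $h_u$ over $0\le u\le1$ gives \eqref{int4}.
\end{proof}

\section{The determinant on conical spheres and branched covers}\label{s:sphere}

We use the inequalities of Beckner \cite{Be} and Onofri \cite{On}. With brackets denoting averages over the unit sphere, they are
\begin{align}
\langle\varphi\,\cP\varphi\rangle+12\langle\varphi\rangle&\ge3\log\langle e^{4\varphi}\rangle&&\text{for }\varphi\in H^2(S^4),\label{beckner}\\
\langle|\nabla\varphi|^2\rangle+2\langle\varphi\rangle&\ge\log\langle e^{2\varphi}\rangle&&\text{for }\varphi\in H^1(S^2).\label{onofri}
\end{align}
In each case, equality holds exactly when $e^{-\varphi}$ is the restriction of an affine function.

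\begin{prop}\label{p:beckner}
For $\gamma<2\pi$, inequality \eqref{beckner} holds on $S^4_\gamma$. Equality holds exactly when $e^{-\varphi}=a_0+a\cdot X$.
\end{prop}

\begin{proof}
The map $\theta\mapsto q\theta$ identifies $S^4_\gamma$ with $S^4$ and preserves averages. It therefore suffices to compare the two averaged Paneitz forms
\[
\big\langle(\Delta\varphi)^2+\tfrac23R|\nabla\varphi|^2-2\Ric(\nabla\varphi,\nabla\varphi)\big\rangle .
\]
Both split over the Fourier modes in $\theta$. They agree on the angular mean $\varphi_0$, which is smooth on $S^4$.

Since $\gamma<2\pi$, the normal gradient of $\varphi$ vanishes on $\Sigma$. Thus $\nabla^k(\varphi-\varphi_0)=O(r^{2-k})$ for $k\le2$, in both metrics. So $\varphi-\varphi_0$ is a limit in $H^2$ of functions supported away from $\Sigma$. For such functions we use the conformal invariance of the Paneitz form and the identity $g/\sin^2r=d\theta^2+g_{\mathbb H^3}$. On mode $\ell$, the Paneitz operator of this product is $(\Delta_{\mathbb H^3}+\ell^2)^2-4\ell^2$.

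Mode $k\ne0$ of $S^4$ corresponds to mode $qk$ of $S^4_\gamma$. Since $\Delta_{\mathbb H^3}\ge1$ and $q>1$, the difference of the two operators is
\[
(q^2-1)k^2\big(2\Delta_{\mathbb H^3}+(q^2+1)k^2-4\big)\ge(q^2-1)^2 .
\]
Hence the form on $S^4_\gamma$ is the larger one, strictly unless $\varphi=\varphi_0$. Now apply \eqref{beckner} and its equality case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
On $S^4_\gamma$ we have $W=0$, $I=0$, $Q=6$, $R=12$, $K_\Sigma=1$ and $\Vol(g)=8\pi^2/(3q)$. By Proposition \ref{p:beckner}, the first line of \eqref{int4} is at least the first term of \eqref{sharp}. The conformal invariance of $\int Q$ gives
\[
\int_MR_h^2\,dV_h-\int_MR_g^2\,dV_g=12\int_M|\Ric_h^\circ|^2\,dV_h\ge0 .
\]
Since $c_2>0$, inequality \eqref{onofri} bounds the third line of \eqref{int4} below by the second term of \eqref{sharp}. This proves \eqref{sharp}.

Equality forces $e^{-\varphi}=a_0+a\cdot X$. Conversely, for such $\varphi$, the metric $h$ is a multiple of the pull-back of $g$ by a M\"obius transformation which preserves $\theta$. All three inequalities are then equalities.

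It remains to treat large $\gamma$. For $\varphi$ supported away from $\Sigma$, let $F(\varphi)$ be the right side of \eqref{int4}. It is additive over disjoint supports, and its differential at zero is a positive multiple of $\int\varphi$. Choose a small nonzero function $\psi(r)\le0$ supported in $\pi/8<r<\pi/4$. Then $F(\psi)=-c\gamma$, and $\psi$ lowers the volume by $c'\gamma$, with $c,c'>0$ independent of $\gamma$.

Take a small ball of fixed radius in $\{r>\pi/4\}$. Let $\rho$ be the distance to its center, and let $\chi\ge0$ be a cutoff in the ball which equals one near the center. Put
\[
\psi_\lambda=\chi\log\frac{1+\lambda}{1+\lambda\rho^2},\qquad\lambda\ge0 .
\]
This adds no volume for $\lambda=0$, and at least a multiple of $\lambda^2$ for large $\lambda$. Also $|\nabla^k\psi_\lambda|\le C(\rho^2+\lambda^{-1})^{-k/2}$ for $k=1,2$, so $F(\psi_\lambda)=O(\log\lambda)$. Some $\lambda=O(\sqrt\gamma)$ restores the volume. Then $F(\psi+\psi_\lambda)\le-c\gamma+C\log\gamma$, which is negative for large $\gamma$. The metric is unchanged near $\Sigma$, so all three constraints hold.
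\end{proof}

\begin{remark}\label{r:constraint}
Let $\varphi=Ar^2\chi(r/\eps)$, where $A\in\R$ and $\chi$ is a cutoff equal to one near zero. This does not change $|\Sigma|$. As $\eps\to0$, the change of volume tends to zero, while \eqref{int4} tends to $-8c_3A$. The volume can be restored by a small change away from $\Sigma$. So for $\gamma\ne2\pi$, the logarithm of the determinant is unbounded in both directions when only the volume and $|\Sigma|$ are fixed.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:hear}]
Here $L_g=\Delta+2$, $K_\perp=1$ and $K_{\rm mix}=4$. The interior contributes $-n/90$ to $\zeta_g(0)$, and Theorem \ref{t:b1} gives the other term. The spectrum determines $n$ through the volume, and then $|\Sigma|$ through $b_0$. It therefore determines the integral in the statement.

Each component of $\Sigma$ satisfies the Willmore inequality $\int(1+\frac14|H|^2)\ge4\pi$ \cite{LY}. So the integral equals $4\pi$ exactly when $\Sigma$ is connected and umbilic, that is, a round sphere. Round spheres of equal area are congruent. Their complement has fundamental group $\Z$, so the $n$-fold cover is unique.
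\end{proof}

\appendix
\section{Traces on the flat cone}\label{s:app}

Let $T$ be $e^{-\Delta_C}$ or $G^j$, and let $F(|z-z'|^2)$ be its kernel on the plane. As in \S\ref{s:angle}, $\Tr_\gamma$ denotes the integral over the diagonal of the kernel on $C_\gamma$ minus the kernel on the plane.

\begin{lemma}\label{l:cone}
For integers $a\ge b\ge0$,
\begin{multline*}
\Tr_\gamma\big(z^a\bar z^b\pa^{a-b}T\big)\\
=-\frac\pi2\int_0^\infty u^aF^{(a-b)}(u)\,du\;\cdot\;\operatorname*{Res}_{w=0}\frac{\cot(qw/2)}{(1-e^{iw})^{a+1}(1-e^{-iw})^{b+1}} .
\end{multline*}
This is a linear combination of the functions $q^{2i-1}-q^{-1}$.
\end{lemma}

\begin{proof}
We use the formula of Sommerfeld and Carslaw \cite{Car}, in the form found in \cite{Fur}. Near the diagonal, the difference of the two kernels is
\[
\frac1{2i\gamma}\int_\Gamma\cot(qw/2)\,F\big((z-e^{iw}z')(\bar z-e^{-iw}\bar z')\big)\,dw .
\]
The contour $\Gamma$ consists of two curves in $\{\Rea\cos w<1\}$, which follow the lines $\Rea w=\pm\pi$ outside a compact set. They bound, clockwise, a region in which $0$ is the only pole of the cotangent. The formula for $G^j$ follows from the one for the heat kernel by a Laplace transform.

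Apply $z^a\bar z^b\pa^{a-b}$ and set $z'=z$. The factor $F$ becomes
\[
(1-e^{iw})^{-a}(1-e^{-iw})^{-b}\,\Phi\big(r^2(1-e^{iw})(1-e^{-iw})\big),\qquad\Phi(u)=u^aF^{(a-b)}(u).
\]
The function $\Phi$ has at most a logarithmic singularity at zero and decays rapidly. Integration over $C_\gamma$ gives
\[
\frac\gamma2\,(1-e^{iw})^{-a-1}(1-e^{-iw})^{-b-1}\int_0^\infty\Phi .
\]
This decays exponentially along $\Gamma$, so the double integral converges absolutely. The residue theorem gives the formula. The residue is an odd Laurent polynomial in $q$ with no power below $q^{-1}$. It vanishes at $q=1$, since the integrand then has period $2\pi$.
\end{proof}

For $T=e^{-\Delta_C}$ we have $F(u)=e^{-u/4}/(4\pi)$. We use the expansions
\begin{gather*}
\cot\frac{qw}2=\frac2{qw}-\frac{qw}6-\frac{q^3w^3}{360}+\cdots,\qquad\frac1{4\sin^2(w/2)}=\frac1{w^2}+\frac1{12}+\cdots,\\
\frac1{16\sin^4(w/2)}=\frac1{w^4}+\frac1{6w^2}+\frac{11}{720}+\cdots .
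\end{gather*}
The cases $a=b=0$ and $a=b=1$ of the lemma then give
\begin{equation}\label{moments}
\Tr_\gamma\big(e^{-\Delta_C}\big)=c_1,\qquad\Tr_\gamma\big(r^2e^{-\Delta_C}\big)=\frac{q^3+10q-11q^{-1}}{180}=4c_3 .
\end{equation}

\end{document}
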